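# Sharp bounds on the lightest neutrino mass from dilepton ratios in the Higgs triplet model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove for arbitrary lepton mixing that one ratio of dilepton widths of the doubly charged Higgs boson confines the lightest neutrino mass to a single interval. Two ratios confine it to at most two intervals, and a second interval requires Dirac CP violation. For the $ee$, $e\mu$ and $\mu\mu$ channels we obtain the best possible lower and upper bounds, and show that the lower bound is nonzero for almost all masses and Majorana phases.

&nbsp;

Oscillation experiments have measured the neutrino mass splittings and mixing angles, but they are blind to the lightest mass $m_0$ and to the Majorana phases. In the Higgs triplet model (HTM) [1] these quantities govern the decays of the doubly charged Higgs boson. Nishiura and Fukuyama [2] pointed out that $\Gamma(\Delta^{--}\to ee)/\Gamma(\Delta^{--}\to\mu\mu)$ bounds $m_0$ from below. They obtained the bound by scanning the phases for tribimaximal mixing, and found none in the inverse hierarchy when the ratio is near 4. In this paper we treat the phases exactly, for any mixing matrix. We first solve the problem for one ratio, and then determine the form of the allowed set for two. Finally we solve the three channels without $\tau$ leptons explicitly, which removes the gap left in Ref. [2] except on a set of measure zero.

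The triplet couples to the lepton doublets through

$$
\mathcal L=\overline{L^c}\,h\,i\tau_2\Delta L+\text{H.c.},\qquad M=\sqrt2\,v_\Delta h, \tag{1}
$$

where $v_\Delta/\sqrt2$ is the vacuum expectation value of its neutral component and $M$ is the neutrino mass matrix. At tree level,

$$
\Gamma_{ab}\equiv\Gamma(\Delta^{--}\to l_al_b)=\frac{m_\Delta|M_{ab}|^2}{8\pi v_\Delta^2(1+\delta_{ab})}. \tag{2}
$$

When these decays dominate, LHC searches require $m_\Delta$ to exceed about 1 TeV, and final states with $\tau$ leptons have much lower efficiency than the others [3]. Ratios of widths are independent of $m_\Delta$, $v_\Delta$ and the competing decay modes.

We write

$$
M_{ab}=\sum_iV_{ai}V_{bi}z_i,\qquad z_i=m_ie^{i\alpha_i}. \tag{3}
$$

The unitary matrix $V$ contains the mixing angles and the Dirac phase $\delta$. Its rows are denoted by $e_i,\mu_i,\tau_i$, with $e_i$ real. If the Jarlskog invariant $J$ vanishes, we take all of $V$ real. The masses are $m_i^2=t+d_i$, where $t=m_0^2$ and

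$$
d=(0,\ \Delta m^2_{sol},\ \Delta m^2_{atm})\quad\text{or}\quad d=(\Delta m^2_{atm}-\Delta m^2_{sol},\ \Delta m^2_{atm},\ 0) \tag{4}
$$

for the normal or the inverse hierarchy. We keep $V$ and $d$ fixed. The labels "lo" and "hi" denote the lightest and the heaviest state.

Let $N$ and $D$ be any combinations of the six widths with nonnegative weights, which may include detection efficiencies. The measurement $N/D=R$ is the condition

$$
N-RD\ \propto\ z^\dagger Az=0, \tag{5}
$$

with a known Hermitian matrix $A$. For the ratio of Ref. [2],

$$
A_{ij}=e_i^2e_j^2-R\,\bar\mu_i^2\mu_j^2 . \tag{6}
$$

We call $t\ge0$ *allowed* if some choice of phases satisfies Eq. (5) for all the measured ratios. The allowed set is closed, because the phases range over a compact torus. This definition admits points with $N=D=0$. They do not occur for Eq. (6), since oscillation data exclude $M_{ee}=M_{\mu\mu}=0$ [4].

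**Let us begin with one ratio.** Put $x_i=m_i^2$, and let $F_A(x)$ be the maximum of $z^\dagger Az$ over the phases. The torus is connected, so Eq. (5) has a solution if and only if

$$
F_A(x)\ge0\quad\text{and}\quad F_{-A}(x)\ge0. \tag{7}
$$

We claim that

$$
F_A(x)=\inf_{p>0}f_p(A;x), \tag{8}
$$

where

$$
f_p(A;x)=\sum_iA_{ii}x_i+px_1+\frac{|A_{12}|^2x_2+|A_{13}|^2x_3}{p}+2\left|A_{23}+\frac{A_{21}A_{13}}p\right|\sqrt{x_2x_3}. \tag{9}
$$

To prove this, set $\eta=\bar z_2z_3$. Maximizing $z^\dagger Az$ over the phase of $z_1$ gives

$$
\Phi(\eta)=\sum_iA_{ii}x_i+2\,\mathrm{Re}(A_{23}\eta)+2\sqrt{x_1\,\omega(\eta)}, \tag{10}
$$

where $\omega=|A_{12}z_2+A_{13}z_3|^2$, that is,

$$
\omega(\eta)=|A_{12}|^2x_2+|A_{13}|^2x_3+2\,\mathrm{Re}(A_{21}A_{13}\eta).
$$

Thus $F_A$ is the maximum of $\Phi$ on the circle $|\eta|=m_2m_3$. The affine function $\omega$ is nonnegative on this circle, and hence on the enclosed disc. Each point of the disc lies on a chord along which $\omega$ is constant, and $\Phi$ is affine along that chord. So the maximum over the disc is also $F_A$.

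Now substitute $2\sqrt{x_1\omega}=\inf_{p>0}(px_1+\omega/p)$. The resulting function is continuous, affine in $\eta$ and convex in $p$, and the disc is compact and convex. These are the hypotheses of Sion's minimax theorem [5], so the maximum and the infimum may be exchanged. The maximum over $\eta$ at fixed $p$ is Eq. (9), which proves Eq. (8).

Since $\sqrt{x_2x_3}$ is concave, every $f_p$ is concave in $x$, and so is $F_A$. It is also continuous and homogeneous of degree one. Therefore Eq. (7) defines a closed convex cone of squared masses. The physical spectra form the half-line $x=d+t(1,1,1)$, which meets this cone in an interval.

If $(1,1,1)$ belongs to the cone, every value above an allowed $t$ is allowed. Conversely, if arbitrarily large $t$ are allowed, then $(1,1,1)=\lim x/t$ belongs to the cone. We have obtained the first result.

**(I)** *For one measured ratio, the allowed values of $m_0$ form a closed interval, possibly empty. It consists exactly of the values for which $f_p(A;x)\ge0$ and $f_p(-A;x)\ge0$ for all $p>0$. A nonempty interval has a finite upper end if and only if exactly degenerate masses cannot reproduce the measurement.*

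For each $p$, squaring $f_p=0$ gives a quadratic equation in $t$. Every $p$ therefore supplies valid bounds in closed form, and optimizing over this one parameter gives the sharp bounds.

An error band $R_1\le N/D\le R_2$ also leaves a single interval, given by $F_{A(R_1)}\ge0$ and $F_{-A(R_2)}\ge0$. Indeed, the closed sets $N\ge R_1D$ and $N\le R_2D$ cover the connected torus, so they intersect whenever both are nonempty.

For $J=0$ the sharp bounds from Eq. (6) obey elementary equations. At a positive endpoint one of $F_{\pm A}$ vanishes, by continuity. A solution $z$ is then an extremum on the torus. Hence $(Az)_i=y_iz_i$ with real $y_i$, and $\sum_iy_im_i^2=0$. Both $\mathrm{Re}\,z$ and $\mathrm{Im}\,z$ lie in the kernel of the real matrix $A-\mathrm{diag}(y)$.

If these two vectors are dependent, $z$ can be taken real, and $M_{ee}=\pm\sqrt R\,M_{\mu\mu}$. Eliminating the signs of the $z_i$ gives the quadratic equation

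$$
\sum_is_i^2=2\sum_{i<j}s_is_j,\qquad s_i=(t+d_i)\,(e_i^2\mp\sqrt R\,\mu_i^2)^2. \tag{11}
$$

If they are independent, $A-\mathrm{diag}(y)$ has rank at most one. This fixes $y$ and gives the linear equation

$$
\sum_i\left(A_{ii}-\frac{A_{ij}A_{ik}}{A_{jk}}\right)(t+d_i)=0. \tag{12}
$$

Here and below $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. If an off-diagonal entry of $A$ vanishes, the extrema are attained at real $z$ and Eq. (11) suffices.

**Next we consider two ratios**, with matrices $A$ and $A'$. They must be reproduced by the same phases, so it is not enough to intersect the two intervals given by (I).

Suppose first that $J=0$. Consider the pairs $(t,X)$ in which $X$ is a real positive semidefinite $3\times3$ matrix and

$$
X_{ii}=t+d_i,\qquad \mathrm{tr}\,AX=\mathrm{tr}\,A'X=0. \tag{13}
$$

These pairs form a convex set, and every solution $z$ gives such a pair with $X=\mathrm{Re}\,zz^\dagger$.

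Conversely, take any such pair. The three off-diagonal entries of $X$ are subject to only two linear equations, so we can move $X$ along a line at fixed $t$. Positive semidefinite matrices with a given diagonal form a bounded set, so we reach a singular one, $X=aa^T+bb^T$ with real vectors $a,b$. Then $z=a+ib$ is a solution. The allowed set is thus the projection of a convex set, and is a single interval.

For general $J$ we express the known splittings through the form

$$
Q(z)=\sum_ic_i|z_i|^2,\qquad c_i=d_j-d_k. \tag{14}
$$

The equation $Q=0$ holds exactly when $|z_i|^2=s+ud_i$ for some real $s,u$. If $u>0$, then $z/\sqrt u$ has a physical spectrum, with

$$
t=\Delta m^2_{atm}\frac{\kappa}{1-2\kappa},\qquad \kappa=\frac{|z_{\rm lo}|^2}{|z_{\rm lo}|^2+|z_{\rm hi}|^2}. \tag{15}
$$

The condition $u>0$ is equivalent to $\kappa<1/2$.

Let $Z\subset\mathbb{CP}^2$ be the common zero set of $Q$, $A$ and $A'$. The function $\kappa$ is continuous on $Z$, since its denominator cannot vanish where $Q=0$. Each connected component of $Z$ therefore contributes at most one interval of $t$. If $A$ and $A'$ are multiples of $Q$, every $t$ is allowed. In all other cases we show that $Z$ has at most two components.

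The determinant is an odd function on the real span of $Q,A,A'$, which has dimension at least two. The span therefore contains a singular form $G\ne0$, and we can write $Z=\{G=G_1=G_2=0\}$.

A projective line is a Bloch sphere, on which the vanishing of a Hermitian form is an affine equation for the Bloch vector. Two such equations leave a set that is empty, connected, or a pair of points. The last case occurs only when they define a straight line crossing the sphere transversally. If $G$ is semidefinite, its zero set is a point or a projective line, and the assertion follows.

Otherwise, there are coordinates $\zeta_i$ in which $G=|\zeta_1|^2-|\zeta_2|^2$. Its zeros are $\zeta=(v,ve^{i\theta},w)$. So $Z$ is a continuous image of the compact set $\tilde Z\subset S^1\times\mathbb{CP}^1$ of points $(\theta,[v:w])$ satisfying

$$
G_n=a_n(\theta)|v|^2+2\,\mathrm{Re}\big(\overline{b_n(\theta)}\,\bar vw\big)+\gamma_n|w|^2=0,\qquad n=1,2. \tag{16}
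$$

Here $a_n$ is a real trigonometric polynomial of degree at most one, $b_n$ is affine in $e^{i\theta}$, and $\gamma_n$ is constant. By taking linear combinations we arrange that $\gamma_2=0$ and that $\gamma_1$ is 0 or 1.

Let $I$ be the projection of $\tilde Z$ to the $\theta$ circle. It is closed, and we first show that it has at most two components. If $\gamma_1=0$, then $v=0$ is a solution for every $\theta$, and $I=S^1$. If $\gamma_1=1$, we may set $v=1$ and $\xi=w+b_1$. Equations (16) become

$$
|\xi|^2=\sigma\equiv|b_1|^2-a_1,\qquad 2\,\mathrm{Re}(\bar b_2\xi)=\chi\equiv2\,\mathrm{Re}(\bar b_2b_1)-a_2 . \tag{17}
$$

They are solvable exactly when $\sigma\ge0$ and $T\equiv4\sigma|b_2|^2-\chi^2\ge0$. The functions $\sigma$, $\chi$ and $|b_2|^2$ have trigonometric degree at most one.

If $b_2\equiv0$, then $I=\{\chi=0,\ \sigma\ge0\}$ is connected or has at most two points. Otherwise $b_2$ has at most one zero, and elsewhere $T\ge0$ implies $\sigma\ge0$. So $I$ is $\{T\ge0\}$ with at most one point removed, and a removed point must be isolated because $I$ is closed. Unless $T\equiv0$, it has at most four zeros counted with multiplicity. Each component of $\{T\ge0\}$ other than the full circle uses at least two of them. Hence $I$ has at most two components.

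If the part of $\tilde Z$ above each component of $I$ is connected, we are done. Suppose instead that the part above a component $I_0$ splits into disjoint nonempty closed sets $Z_1,Z_2$. Their projections are closed and cover $I_0$, so they overlap in a nonempty closed set $O$.

Above $\theta\in O$ the fibre is disconnected. It is therefore a transversal pair of points, one in each $Z_n$. Such a pair persists and moves continuously under small changes of $\theta$, and each point stays in its own $Z_n$. Thus $O$ is also open in $S^1$, and $O=S^1$. But then $\tilde Z$ is a double cover of the circle, which has at most two components. This proves the second result.

**(II)** *For any two measured ratios, the allowed values of $m_0$ form at most two disjoint closed intervals. If $J=0$, they form at most one.*

We shall see below that two intervals occur for realistic mixing.

**We now specialize to the ratios** $\Gamma_{ee}:\Gamma_{e\mu}:\Gamma_{\mu\mu}$, assuming $\tau_i\ne0$. Contracting the $e$–$\mu$ block of Eq. (3) with $(\mu_j,-e_j)$ and $(\mu_k,-e_k)$ removes $z_j$ and $z_k$:

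$$
(e_i\mu_j-\mu_ie_j)(e_i\mu_k-\mu_ie_k)\,z_i=\mu_j\mu_kM_{ee}-(\mu_je_k+e_j\mu_k)M_{e\mu}+e_je_kM_{\mu\mu}. \tag{18}
$$

By unitarity the coefficient of $z_i$ has modulus $|\tau_j\tau_k|$. The linear map from $z$ to these three entries is therefore invertible. Up to a common complex factor, the data give

$$
(M_{ee},M_{e\mu},M_{\mu\mu})\propto(g_{ee}e^{i\psi},\,g_{e\mu}e^{i\varphi},\,g_{\mu\mu}),\qquad g_{ab}^2\propto(1+\delta_{ab})\Gamma_{ab}, \tag{19}
$$

with free phases $\psi,\varphi$. Hence $|z_i|\propto|P_ie^{i\psi}+B_i|$, where

$$
P_i=\frac{g_{ee}\mu_j\mu_k}{|\tau_j\tau_k|},\qquad B_i(\varphi)=\frac{g_{\mu\mu}e_je_k-g_{e\mu}(\mu_je_k+e_j\mu_k)e^{i\varphi}}{|\tau_j\tau_k|}. \tag{20}
$$

The only remaining equation is $Q=0$, which reads

$$
H+2\,\mathrm{Re}(\bar Ke^{i\psi})=0,\qquad H=\sum_ic_i(|P_i|^2+|B_i|^2),\qquad K=\sum_ic_i\bar P_iB_i . \tag{21}
$$

It is solvable exactly when $H^2\le4|K|^2$. Together with Eq. (15) it gives

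$$
e^{i\psi}=\frac{-H\pm i\sqrt{4|K|^2-H^2}}{2\bar K},\qquad
m_0^2=\frac{\Delta m^2_{atm}\,|P_{\rm lo}e^{i\psi}+B_{\rm lo}|^2}{|P_{\rm hi}e^{i\psi}+B_{\rm hi}|^2-|P_{\rm lo}e^{i\psi}+B_{\rm lo}|^2}. \tag{22}
$$

Only solutions for which the last denominator is positive are kept. If $H=K=0$, every $\psi$ is admitted. All steps are reversible, so Eq. (22) yields precisely the allowed masses as $\varphi$ varies.

It remains to see when the lower bound is nonzero. We assume that $e_i,\mu_i\neq0$ and that the three numbers $|e_i/\mu_i|$ are distinct. This holds for the measured angles [6] and every $\delta$.

At $m_0=0$ only one relative phase $\alpha$ survives, and the three widths are linear in $(1,\cos\alpha,\sin\alpha)$. They therefore satisfy a nontrivial homogeneous equation $E(\Gamma)=0$ of degree at most two. If the linear map is invertible, this equation expresses $\cos^2\alpha+\sin^2\alpha=1$. Otherwise it is a linear relation. Data with $E\neq0$ exclude $m_0=0$, and they give a positive lower bound because the allowed set is closed.

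For $m_0>0$, the quantity $E$ is a real analytic function of $m_0$ and the phases. Its zeros have measure zero unless it vanishes identically. Suppose that it does vanish identically. Regard $Q$ as a function of the moduli and phases in Eq. (19). If $\partial_\psi Q$ or $\partial_\varphi Q$ were nonzero at a physical point, the implicit function theorem would give a physical solution for all nearby $g_{ab}$. The polynomial $E$ would then vanish on an open set, which is impossible.

So both derivatives, which are Hermitian forms in $z$, vanish at all physical points. A form vanishing for all Majorana phases is diagonal, and vanishing for all $t$ makes it a real multiple of $Q$. Periodicity in $\psi$ and $\varphi$ forces both multiples to be zero. Thus $Q$ does not depend on these phases, and

$$
Q=w_2|M_{ee}|^2+w_1|M_{e\mu}|^2+w_0|M_{\mu\mu}|^2 \tag{23}
$$

for some constants $w_n$. The off-diagonal entries of Eq. (23) say that $w_2\rho^2+w_1\rho+w_0$ vanishes at the three points $\rho=e_ie_j/(\bar\mu_i\mu_j)$. These points have distinct moduli, so all $w_n$ vanish. This contradicts $Q\ne0$, and we have the third result.

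**(III)** *The best possible lower and upper bounds on $m_0^2$ from $\Gamma_{ee}:\Gamma_{e\mu}:\Gamma_{\mu\mu}$ are the minimum and the supremum of Eq. (22). Under the stated assumptions on the mixing, the lower bound is strictly positive except for a set of true masses and Majorana phases of measure zero.*

By contrast, $R=\Gamma_{ee}/\Gamma_{\mu\mu}$ alone fails on a whole window. Setting $t=0$ in Eq. (7), we find that it gives no lower bound exactly when

$$
(A_{jj}d_j+A_{kk}d_k)^2\le4|A_{jk}|^2d_jd_k, \tag{24}
$$

where $j,k$ are the two heavier states.

To illustrate the formulas we take $\Delta m^2_{sol}=75\ \text{meV}^2$ and $\Delta m^2_{atm}=2500\ \text{meV}^2$. We use the tribimaximal matrix, for which

$$
M_{ee}=\frac{2z_1+z_2}3,\qquad M_{e\mu}=\frac{z_2-z_1}3,\qquad M_{\mu\mu}=\frac{z_1+2z_2+3z_3}6, \tag{25}
$$

and a rounded version of the observed mixing [6] with maximal Dirac phase,

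$$
e_i^2=(0.68,\ 0.30,\ 0.02),\qquad\theta_{23}=\pi/4,\qquad\delta=3\pi/2. \tag{26}
$$

In the latter case $|\mu_i|^2=|\tau_i|^2=(1-e_i^2)/2$ and $\bar\mu_i\mu_j=(-e_ie_j\pm ie_k)/2$, with a common sign. For $\Gamma_{e\mu}=0$ the phase $\varphi$ drops out. With a suitable origin and orientation of $\psi$, Eq. (20) then gives, with a common normalization,

$$
\begin{aligned}
|z_1|^2&\propto R+0.03499+\sqrt R\,(-0.07790\cos\psi+0.36589\sin\psi),\\
|z_2|^2&\propto R+0.17347+\sqrt R\,(-0.07790\cos\psi-0.82934\sin\psi),\\
|z_3|^2&\propto R+3.64286+3.81725\sqrt R\,\cos\psi .
\end{aligned}\tag{27}
$$

**In the normal hierarchy**, consider first tribimaximal mixing. For degenerate unit masses, $|2z_1+z_2|=|z_1+2z_2|=s$ with $1\le s\le3$. Hence $\sqrt R\ge2s/(s+3)\ge1/2$, and all values from $1/2$ upward are attained. By (I), a measured ratio also bounds $m_0$ from above exactly when $R<1/4$.

At $R=1$ we have $A_{12}>0$ and $A_{13},A_{23}<0$, so $F_A$ is attained at $z=(m_1,m_2,-m_3)$. The bound of Ref. [2] is then $5m_1+4m_2\ge3m_3$, or $m_0\ge16.6$ meV.

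Suppose that $\Gamma_{e\mu}=4\Gamma_{ee}$ is measured as well. Equation (25) implies $|M_{ee}|^2+2|M_{e\mu}|^2=(2m_1^2+m_2^2)/3$. In meV units this gives $|M_{ee}|^2=(t+25)/5$. Since $|z_1+2z_2|^2/9=|M_{ee}|^2+25$, we must also have

$$
m_3\le2|M_{ee}|+\sqrt{|M_{ee}|^2+25}.
$$

The lower bound rises from 16.6 meV to 54.5 meV.

Now take the mixing (26) and $R=1/4$. The choices $z=(m_1,\pm m_2,m_3)$ give ratios $0.26$ and $0.011$ at $m_0=8$ meV, and $26$ and $0.20$ at $m_0=50$ meV. Both masses are therefore allowed by $R$ alone, and by (I) so is every mass between them. If also $\Gamma_{e\mu}=0$, the condition $Q=0$ becomes

$$
0.0302-0.0584\cos\psi-0.5921\sin\psi=0.
$$

Its roots are $(\cos\psi,\sin\psi)=(0.999,-0.047)$ and $(-0.989,0.149)$. They leave only

$$
m_0=10.3\ \text{meV}\quad\text{or}\quad m_0=23.0\ \text{meV}. \tag{28}
$$

Both roots are simple, so they persist for every $\varphi$ when $\Gamma_{e\mu}$ is small and positive. The allowed set then consists of two disjoint intervals near these values. Thus the number two in (II) cannot be reduced.

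**In the inverse hierarchy**, the window (24) is $3.65\le R\le3.96$ for tribimaximal mixing. This is the gap found in Ref. [2]. For the mixing (26) it widens to $1.90\le R\le7.10$.

By (III), the $e\mu$ channel restores a lower bound for almost all parameters in this wider window. For example, take $R=4$ and $\Gamma_{e\mu}=0$. The condition $Q=0$ is

$$
0.2426+0.2337\cos\psi-2.3407\sin\psi=0.
$$

The root $(0.980,0.201)$ has $|z_3|>|z_2|$ and is rejected. The other root, $(-0.999993,0.0038)$, fixes $m_0=2.2$ meV.

If the total dilepton width is also known, we can normalize $g_{ab}^2=|M_{ab}|^2/\sum_im_i^2$. This adds the equation

$$
H'+2\,\mathrm{Re}(\bar K'e^{i\psi})=0,\qquad H'=\sum_i(|P_i|^2+|B_i|^2)-1,\qquad K'=\sum_i\bar P_iB_i .
$$

Combining it with Eq. (21) gives $HK'-H'K+2i\,\mathrm{Im}(\bar KK')e^{i\psi}=0$, and therefore

$$
|HK'-H'K|^2=4\,\big(\mathrm{Im}\,\bar KK'\big)^2. \tag{29}
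$$

This equation has trigonometric degree at most three in $\varphi$. Provided that it is not an identity and that $\mathrm{Im}\,\bar KK'\ne0$ at its roots, at most six values of $m_0$ remain.

Thus the electron and muon channels give sharp bounds on the neutrino mass, with no expansion in $\theta_{13}$ or in the solar splitting. These statements hold at tree level and for fixed oscillation parameters. For uncertain parameters one must take the union of the allowed sets. Such uncertainties, like errors on the widths, broaden the exceptional curve $E=0$ into a band. We have not estimated the luminosity needed to resolve it. The extension of (II) to finite error regions with $J\ne0$ remains open.

We close with a comparison with earlier work. Nishiura and Fukuyama [7] extended their scans to $\theta_{13}\neq0$ and to $\Gamma_{e\mu}/\Gamma_{\mu\mu}$, and noticed that a small ratio can give an upper bound. Akeroyd, Aoki and Sugiyama [8] showed numerically that the three light-lepton branching ratios can exclude $m_0=0$. Garayoa and Schwetz [9] performed fits with and without $\tau$ channels, and found degeneracies in the latter case when the mixing parameters vary. Kadastik, Raidal and Rebane [10] derived a formula for $m_0$ which uses $\tau$ channels and holds at or near tribimaximal mixing. Petcov, Sugiyama and Takanishi [11] derived one from the absolute $ee$ and $e\mu$ branching ratios at $\theta_{13}=0$. Decays of the singly charged Higgs boson give independent information that is free of the Majorana phases [12].

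Several of our mathematical tools are known. The concavity in (I) can also be deduced from the fact that extreme $3\times3$ complex correlation matrices have rank one [13]. The argument after Eq. (13) is the rank reduction of Barvinok and Pataki [14]. For generic forms, the count of two components is Harnack's bound for a real curve of genus one, while our proof also covers the degenerate cases. To our knowledge, the results (I)–(III) on the neutrino mass have not been obtained before.
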